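\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Sharp constants for multilinear Hardy type inequalities]{Sharp constants and boundedness criteria for multilinear Hardy type inequalities with general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the least constant $C_*$ in $\int Kf_1\cdots f_m\,d\sigma_1\cdots d\sigma_m\le C\prod_i\|f_i\|_{L^{p_i}(\sigma_i)}$, where $K\ge0$ and the $\sigma_i$ are arbitrary $\sigma$-finite Borel measures on the line. Let $\M$ be the supremum of $\prod_i\|u_i\|_{L^{p_i'}(\sigma_i)}$ over all products $u_1(x_1)\cdots u_m(x_m)$ that lie below $K$. For the Hardy operator this is Muckenhoupt's functional. If $K$ is log-submodular and $\sum_i1/p_i'\le1$, we prove $\M\le C_*\le\Gamma\M$ with the best possible factor $\Gamma$. The factor depends only on the exponents, and Gaussian kernels attain it. This theorem contains both Muckenhoupt's theorem with its sharp factor and the sharp Young inequality of Beckner and of Brascamp and Lieb. For linear operators with totally positive kernels we also find the best factors for $1\le q<p$. Finally we give an explicit criterion for locally bounded kernels in $m$ variables that are sign regular in each pair of variables, with any pattern of signs. It holds on the stable set polytope of the interaction graph of the kernel. For perfect graphs this range of exponents is exact.
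\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ and $\omega$ be Borel measures on $(0,\infty)$. Put $S(x)=\sigma((0,x])$ and $W(x)=\omega([x,\infty))$. For $1<p<\infty$ let $C_*$ be the norm of the Hardy operator $f\mapsto\int_{(0,x]}f\,d\sigma$ from $L^p(\sigma)$ to $L^p(\omega)$. The theorem of Muckenhoupt \cite{Mu72}, in its form for measures, says that
\begin{equation}\label{eq:muck}
\sup_{x>0}W(x)^{1/p}S(x)^{1/p'}\le C_*\le p^{1/p}(p')^{1/p'}\sup_{x>0}W(x)^{1/p}S(x)^{1/p'},
\end{equation}
where $p'=p/(p-1)$. Neither factor can be improved. For the target space $L^q(\omega)$ with $q>p$ the best factor is due to Li and Mao \cite{LM20}, see also Klaassen and Wellner \cite{KW21}. Kanjilal \cite{Ka26} recently found the best upper factor for $0<q<p$ and the best lower factor for $1\le q<p$.

Much less is known when a kernel is present. Boundedness criteria for Riemann--Liouville and related Volterra operators were found by Mart\'in-Reyes and Sawyer \cite{MS89}, Bloom and Kerman \cite{BK91}, Oinarov \cite{Oi94} and Stepanov \cite{St94}. Heinig and Sinnamon \cite{HS98} treated Hardy--Steklov operators. Andersen \cite{An80} treated the Stieltjes transform. Bloom \cite{Bl92} treated the Laplace transform when one of the weights is doubling. These works do not determine best factors. The problem of sharp constants for Hardy type operators is raised in \cite[Remark 2.7.5]{KPS17} and recalled in \cite{Ka26}.

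In the multilinear case, products of Hardy operators were characterized in \cite{AOR12} and \cite{Kr17}. The second paper iterates the linear theory, which uses the product structure. For a general positive kernel there is the Schur type test of Cwikel and Kerman \cite{CK92}, in which auxiliary functions have to be found. For kernels that couple all the variables, sharp constants are known for special weights. The main example is Young's convolution inequality, whose best constant was found by Beckner \cite{Be75} and by Brascamp and Lieb \cite{BL76}. Fu, Grafakos, Lu and Zhao \cite{FGLZ12} computed the norms of multilinear Hardy and Hilbert operators for power weights.

Our first aim is to show that \eqref{eq:muck} and the sharp Young inequality are two cases of one theorem. The theorem holds for arbitrary measures, for any number of variables and for every log-submodular kernel (Theorem~\ref{thm:sharp}). The supremum in \eqref{eq:muck} is the largest norm of a rank one kernel that lies below the Hardy kernel. We compare $C_*$ with the same quantity for the given kernel, and we find the best factor in this comparison. As a consequence we obtain a Muckenhoupt theorem for multilinear Hardy operators (Theorem~\ref{thm:hardy}). For two variables the theorem applies to every kernel that is totally positive of order two. The factor is then at most $2$. For these kernels we also obtain the best factors when $1\le q<p$ (Theorem~\ref{thm:qlp}).

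Our second aim is an explicit multilinear criterion for a much larger class of kernels (Theorem~\ref{thm:box}). Here the kernel may be totally positive in some pairs of variables and reverse regular in the others. The class contains all Gaussian kernels in $m$ variables and the multilinear Hilbert kernel. The constants in this criterion are not sharp. To our knowledge the sharp factors for kernels, and the multilinear criteria in this generality, are new. For two variables our concern is the constant rather than the criterion.

The proof of the sharp estimate runs as follows. A quantile coupling carries each test function to a Gaussian. We then cut $\R^m$ into lines parallel to $(1,\dots,1)$. In the original variables each line becomes an increasing curve. Along such a curve a log-submodular kernel is touched from below by a product of functions of one variable. H\"older's inequality on each line gives the result. The monotone transport to Gaussians is taken from Barthe's proof of Young's inequality \cite{Ba98}. The touching product comes from the greedy algorithm of Edmonds \cite{Ed70}. It is the dual form of the rearrangement inequality of Lorentz \cite{Lo53}, see also \cite{Ba19,Ca03}. Quantile couplings are used for the Hardy operator in \cite{Ka26,LM20}. The explicit criterion needs another argument. We show that a probability density that is sign regular in pairs is close to a product on a large box around a typical point.

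The results are stated in Section~\ref{sec:statement}, and the tools are collected in Section~\ref{sec:tools}. Sections~\ref{sec:sharp}, \ref{sec:qlp} and \ref{sec:box} prove the sharp estimate, the case $q<p$ and the explicit criterion. Section~\ref{sec:forms} deals with the classical operators. Section~\ref{sec:remarks} lists some limits of the results.

\section{Statement of the problem and results}\label{sec:statement}

Let $m\ge2$. For $1\le i\le m$ let $X_i\subset\R$ be an interval, let $\sigma_i$ be a $\sigma$-finite Borel measure on $X_i$, and let $1<p_i<\infty$. The measures may have atoms. Put
\[
X=X_1\times\dots\times X_m,\qquad a_i=\frac1{p_i'},\qquad a=a_1+\dots+a_m .
\]
A \emph{kernel} is a Borel function $K\colon X\to[0,\infty)$. We denote by $C_*\in[0,\infty]$ the least constant in
\begin{equation}\label{eq:main}
\Lambda(f_1,\dots,f_m):=\int_XK(x)\prod_{i=1}^mf_i(x_i)\,d\sigma_1(x_1)\cdots d\sigma_m(x_m)\le C\prod_{i=1}^m\|f_i\|_{L^{p_i}(\sigma_i)}
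\end{equation}
for nonnegative $f_i\in L^{p_i}(\sigma_i)$. A product with a zero factor is always read as zero.

A \emph{minorant} of $K$ is a tuple of Borel functions $u_i\colon X_i\to[0,\infty)$ with $\prod_iu_i(x_i)\le K(x)$ for all $x\in X$. We define
\begin{equation}\label{eq:M}
\M=\sup\Big\{\prod_{i=1}^m\|u_i\|_{L^{p_i'}(\sigma_i)}:\ (u_1,\dots,u_m)\text{ is a minorant of }K\Big\}.
\end{equation}
Every minorant gives $\Lambda(f_1,\dots,f_m)\ge\prod_i\int u_if_i\,d\sigma_i$. Hence duality gives $\M\le C_*$ for every kernel. Equality holds when $K$ is itself a product.

We order $X$ coordinatewise and write $x\wedge y$ and $x\vee y$ for the coordinatewise minimum and maximum. The point obtained from $x$ by replacing its $i$-th coordinate by $t$ is written $x[i,t]$.

\subsection{The sharp factor}
A kernel is \emph{log-submodular} if
\begin{equation}\label{eq:sub}
K(x\wedge y)\,K(x\vee y)\le K(x)\,K(y)\qquad(x,y\in X).
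\end{equation}
One example is $k(x_1+\dots+x_m)$ with a log-concave $k\ge0$. Another is the indicator of a Borel set that contains $y$ whenever it contains two points $x\le y\le z$. Products and positive powers of log-submodular kernels are log-submodular. For $m=2$ a kernel with \eqref{eq:sub} is called reverse regular of order two ($RR_2$). A kernel with the opposite inequality is called totally positive of order two ($TP_2$), see \cite{Ka68}. The reflection of one variable exchanges these two classes. Reflecting a variable together with its measure changes neither $C_*$ nor $\M$.

Put $\chi(t)=t^{-t}(1-t)^{-(1-t)}$ for $0<t<1$ and $\chi(1)=1$. Thus $\chi(a_i)=p_i^{1/p_i}(p_i')^{1/p_i'}$. For $a\le1$ let
\begin{equation}\label{eq:Gamma}
\Gamma=\Big(\frac{\chi(a_1)\cdots\chi(a_m)}{\chi(a)}\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $a\le1$ and let $K$ be log-submodular. Then, for all measures $\sigma_1,\dots,\sigma_m$,
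\begin{equation}\label{eq:sharp}
\M\le C_*\le\Gamma\,\M .
\end{equation}
Neither the factors nor the range $a\le1$ can be improved. More precisely, let each $\sigma_i$ be Lebesgue measure on $\R$, and let $K(x)=k(x_1+\dots+x_m)$.
\begin{enumerate}
\item If $a<1$ and $k(t)=e^{-\pi t^2/(1-a)}$, then $0<C_*=\Gamma\M<\infty$.
\item If $a=1$ and $k$ is any log-concave function with $0<\int k<\infty$, then $0<C_*=\Gamma\M<\infty$.
\item If $a>1$ and $k(t)=e^{-t^2}$, then $\M<\infty$ and $C_*=\infty$.
\end{enumerate}
\end{theorem}

For indicator kernels the functional $\M$ has the classical form. Let $n\ge1$ and $1<q<\infty$. Let $\sigma_1,\dots,\sigma_n$ and $\omega$ be $\sigma$-finite Borel measures on $(0,\infty)$. Let $\Phi\colon(0,\infty)^n\to(0,\infty)$ be a Borel function that is nondecreasing in each variable. We consider the multilinear Hardy operator
\[
H_\Phi(f_1,\dots,f_n)(x)=\int_{\{\Phi(y)\le x\}}f_1(y_1)\cdots f_n(y_n)\,d\sigma_1(y_1)\cdots d\sigma_n(y_n).
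\]
With $S_i(y)=\sigma_i((0,y])$ and $W(x)=\omega([x,\infty))$ we put
\[
B_\Phi=\sup_{y\in(0,\infty)^n}W(\Phi(y))^{1/q}\prod_{i=1}^nS_i(y_i)^{1/p_i'} .
\]

\begin{theorem}\label{thm:hardy}
Let $1/q+\sum_{i=1}^n1/p_i'\le1$. Let $\Gamma$ be given by \eqref{eq:Gamma} with $m=n+1$ and $a_m=1/q$. Then the norm $C_*$ of $H_\Phi$ from $L^{p_1}(\sigma_1)\times\dots\times L^{p_n}(\sigma_n)$ to $L^q(\omega)$ satisfies
\[
B_\Phi\le C_*\le\Gamma B_\Phi .
\]
If $1/q+\sum_{i=1}^n1/p_i'=1$ and $\Phi(y)=y_1+\dots+y_n$, then no smaller factor than $\Gamma$ is valid for all measures.
\end{theorem}

For $n=1$, $\Phi(y)=y$ and $q=p_1$ this is \eqref{eq:muck}. For exponential weights it gives the sharp Young inequality, see Remark~\ref{rem:young}. The choice $\Phi(y)=|y|$ corresponds to the operator of \cite{FGLZ12} on the half-line. It reduces to the sum when all variables are squared.

\subsection{Linear operators}
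Let $K(x,y)$ be a $TP_2$ or $RR_2$ kernel. Let $C_*$ be the norm of
\[
\mathcal Kf(x)=\int K(x,y)f(y)\,d\sigma(y)
\]
from $L^p(\sigma)$ to $L^q(\omega)$. For $1<p\le q<\infty$ Theorem~\ref{thm:sharp} applies with $(a_1,a_2)=(1/q,1/p')$. Since $1\le\chi\le2$, it gives $\M\le C_*\le2\M$. For $p=q$ we have $\Gamma=p^{1/p}(p')^{1/p'}$. So Muckenhoupt's factor is valid for all these kernels. It remains sharp for each Riemann--Liouville operator of order at least one and for the Laplace and Stieltjes transforms (Proposition~\ref{prop:classical}). For $p<q$ a particular kernel can admit a smaller factor. At $(p,q)=(2,3)$ we have $\Gamma\approx1.552$, while the factor of \cite{LM20} for the Hardy operator is about $1.468$.

Now let $1\le q<p$ and $1/r=1/q-1/p$. Let $\mathcal U$ be the set of $u\in L^q(\omega)$ for which $K$ has a minorant $(u,v)$ with $\|v\|_{L^{p'}(\sigma)}=1$. Put
\begin{equation}\label{eq:A}
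\A=\sup\Big(\int\max_{1\le j\le n}\|u_j\|_{L^q(\omega)}^{r-q}\,u_j(x)^q\,d\omega(x)\Big)^{1/r},
\end{equation}
where the supremum is over all finite families $u_1,\dots,u_n\in\mathcal U$, and $\sup\emptyset=0$. For the Hardy operator $\A^r=\int\sup_{y\le x}W(y)^{r/p}S(y)^{r/p'}\,d\omega(x)$. This is the Maz'ya--Rozin integral with its integrand replaced by the running supremum. The same running supremum serves as a test function in \cite{Ka26}.

\begin{theorem}\label{thm:qlp}
Let $1\le q<p<\infty$ and let $K$ be $TP_2$ or $RR_2$. Then, for all $\sigma$-finite $\sigma$ and $\omega$,
\[
\A\le C_*\le p^{1/p}(p')^{1/p'}\A .
\]
In this class of kernels neither factor can be improved.
\end{theorem}

\subsection{A criterion for all patterns of signs}
We call a kernel \emph{sign regular in pairs} if it has the following two properties.
\begin{enumerate}
\item[(S1)] The set $\{K>0\}$ meets each line parallel to a coordinate axis in an interval, possibly empty.
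\item[(S2)] When all but two of the variables are fixed, $K$ is $TP_2$ or $RR_2$ in the remaining two.
\end{enumerate}
The alternative in (S2) may depend on the pair and on the fixed values. Examples are $\exp(\sum_{i,j}c_{ij}x_ix_j)$ with arbitrary real $c_{ij}$, and $k(x_1+\dots+x_m)$ with $k$ log-concave or positive and log-convex. All positive kernels that are multivariate totally positive in the sense of Karlin and Rinott \cite{KR80} belong to this class.

Let $Q=\prod_i[s_i,t_i]\subset X$ be a box on which $K>0$. Degenerate boxes are allowed. Let $K_i(\tau)=K(s[i,\tau])$ be the restriction of $K$ to the $i$-th edge at the lower corner $s$. We define
\begin{equation}\label{eq:B}
B=\sup_Q\ \gamma(Q)\prod_{i=1}^m\Big(\int_{[s_i,t_i]}K_i^{p_i'}\,d\sigma_i\Big)^{1/p_i'},\qquad
\gamma(Q)=\inf_{x\in Q}\frac{K(x)}{K_1(x_1)\cdots K_m(x_m)} .
\end{equation}
The number $\gamma(Q)$ does not involve the measures. If $K$ is $TP_2$ in all pairs, the last quotient is nondecreasing in each variable, and $\gamma(Q)=K(s)^{1-m}$. If $K$ is $RR_2$ in all pairs, it is nonincreasing, and $\gamma(Q)=K(t)/\prod_iK_i(t_i)$.

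The range of exponents grows when some variables do not interact. Let $\mathcal G$ be a graph on $\{1,\dots,m\}$. We say that $K$ \emph{factors over} $\mathcal G$ if it is a finite product of kernels, each of which depends only on the variables in one clique of $\mathcal G$. A set of vertices is \emph{stable} if no two of them are adjacent. The \emph{stable set polytope} of $\mathcal G$ is the convex hull of the indicator vectors of the stable sets, the empty set included. Every kernel factors over the complete graph. For that graph $(a_1,\dots,a_m)$ lies in the polytope exactly when $a\le1$.

\begin{theorem}\label{thm:box}
Let $K$ be sign regular in pairs and bounded on compact subsets of $X$. Suppose that $K$ factors over $\mathcal G$ and that $(a_1,\dots,a_m)$ lies in the stable set polytope of $\mathcal G$. Then $C_*$ is finite exactly when $B$ is finite, and
\[
B\le\M\le C_*\le c_mB ,
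\]
where $c_m$ depends only on $m$. In particular this holds for every such kernel when $a\le1$.
\end{theorem}

For a perfect graph, the stable set polytope consists of the nonnegative vectors whose sum over each clique is at most $1$, see Chv\'atal \cite{Ch75}. Complete graphs and bipartite graphs are perfect. Suppose that $\sum_{i\in J}a_i>1$ for some clique $J$. Take $K(x)=\exp(-(\sum_{i\in J}x_i)^2)$, Lebesgue measure for $i\in J$ and point masses for $i\notin J$. Then $\M<\infty=C_*$ by Theorem~\ref{thm:sharp}(3). So for perfect graphs the range in Theorem~\ref{thm:box} cannot be enlarged.

For a star the theorem characterizes the boundedness into $L^q(\omega)$ of products $\mathcal K_1f_1\cdots\mathcal K_nf_n$ of linear operators with kernels as above, for $q\ge\max_ip_i$. For two Hardy operators this case is in \cite{AOR12}. As another example let $K(x)=(x_1+\dots+x_m)^{-\lambda}$ on $(0,\infty)^m$, with $\lambda>0$ and $a\le1$. Then
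\[
B=\sup_{s\in(0,\infty)^m}\Big(\sum_js_j\Big)^{\lambda(m-1)}\prod_{i=1}^m\Big(\int_{[s_i,\infty)}\Big(\tau+\sum_{j\ne i}s_j\Big)^{-\lambda p_i'}d\sigma_i(\tau)\Big)^{1/p_i'} .
\]
Table~\ref{tab:summary} sets the results beside the closest earlier ones.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.35}
\caption{Earlier results and the results proved here. The last column holds for arbitrary $\sigma$-finite measures.}\label{tab:summary}
\begin{tabular}{>{\raggedright\arraybackslash}p{3.9cm}>{\raggedright\arraybackslash}p{5.3cm}>{\raggedright\arraybackslash}p{5.2cm}}
\hline
Kernel and range & Earlier results & Proved here\\
\hline
$TP_2$ or $RR_2$, $p\le q$ & Best factors for the Hardy operator \cite{LM20,Mu72} & $\M\le C_*\le\Gamma\M$, sharp\\
$TP_2$ or $RR_2$, $1\le q<p$ & Best factors for the Hardy operator \cite{Ka26} & $\A\le C_*\le p^{1/p}(p')^{1/p'}\A$, sharp\\
Log-submodular, $a\le1$ & Young's inequality for Lebesgue measure \cite{Be75,BL76} & $\M\le C_*\le\Gamma\M$, sharp\\
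Sign regular in pairs, stable set polytope & Products of Hardy operators \cite{AOR12,Kr17} & $B\le C_*\le c_mB$, exact range for perfect graphs\\
\hline
\end{tabular}
\end{table}

\section{Probabilistic and combinatorial tools}\label{sec:tools}

We need three lemmas. The first replaces a measure and a test function by a density of our choice. The second produces minorants of log-submodular kernels. The third is used only for Theorem~\ref{thm:box}.

\subsection{Quantile coupling}

\begin{lemma}\label{lem:coupling}
Let $\sigma$ be a Borel measure on an interval $Y$, let $1<p<\infty$, and let $f\colon Y\to[0,\infty)$ satisfy $\|f\|_{L^p(\sigma)}=1$. Let $g$ be a positive probability density on an open interval $J$. Then there are a nondecreasing map $T\colon J\to Y$ and a Borel function $w\colon J\to(0,\infty)$ such that
\begin{equation}\label{eq:coupling}
\int_J(u\circ T)\,w\,g\,dt=\int_Yuf\,d\sigma,\qquad\int_J\big((u\circ T)\,w\big)^{p'}g\,dt\le\int_Yu^{p'}\,d\sigma
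\end{equation}
for all Borel $u\ge0$. If $f$ vanishes outside a compact subinterval of $Y$, then $T$ takes its values in that subinterval.
\end{lemma}

\begin{proof}
Let $T$ be the quantile function of the probability measure $f^p\,d\sigma$, composed with the distribution function of $g$. It carries $g\,dt$ to $f^p\,d\sigma$. In particular $f\circ T>0$ almost everywhere. Put $w=(f\circ T)^{1-p}$ where $f\circ T>0$, and $w=1$ elsewhere. The two integrals over $J$ are then equal to $\int uf\,d\sigma$ and $\int_{\{f>0\}}u^{p'}\,d\sigma$, because $(1-p)p'=-p$.
\end{proof}

\subsection{Minorants along an increasing curve}

\begin{lemma}\label{lem:contact}
Let $K$ be log-submodular. Let $\psi\colon\R\to X$ have nondecreasing coordinates $\psi_1,\dots,\psi_m$. Then $K$ has a minorant $(u_1,\dots,u_m)$ with
\[
\prod_{i=1}^mu_i(\psi_i(t))=K(\psi(t))\qquad\text{for all }t\in\R .
\]
\end{lemma}

Step 2 below is the greedy construction of \cite{Ed70}. The other steps deal with zeros of $K$ and with measurability. No continuity is assumed.

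\begin{proof}
Let $E=\{t:K(\psi(t))>0\}$, a Borel set. If it is empty we take $u_i=0$. Otherwise put $k(\tau)=K(\psi_1(\tau_1),\dots,\psi_m(\tau_m))$ for $\tau\in E^m$. The function $k$ satisfies \eqref{eq:sub}. We write $\bar t=(t,\dots,t)$.

\emph{Step 1. The function $k$ is positive.} Let $\tau\in E^m$, and list its $m$ cyclic permutations. Replacing two neighbours $x,y$ in the list by $x\wedge y,\,x\vee y$ does not increase the product of the values of $k$. After $m-1$ passes through the list, every coordinate is sorted, as in bubble sort. Each coordinate runs through the same values $\tau_1,\dots,\tau_m$. So the sorted list consists of the points $\bar\tau_1,\dots,\bar\tau_m$, where $k>0$. Hence $k(\tau)>0$. The real function $c=\log k$ therefore satisfies
\begin{equation}\label{eq:csub}
c(x\wedge y)+c(x\vee y)\le c(x)+c(y).
\end{equation}

\emph{Step 2. Finite sets.} Let $F\subset E$ be finite and nonempty. We find $\varphi_i\colon F\to\R$ such that
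\begin{equation}\label{eq:pot}
\sum_i\varphi_i(\tau_i)\le c(\tau)\quad(\tau\in F^m),\qquad\sum_i\varphi_i(t)=c(\bar t)\quad(t\in F).
\end{equation}
Identify $F$ with $\{0,\dots,n\}$ in increasing order. Join $\bar0$ to $\bar n$ by the path that raises the coordinates $1,2,\dots,m$ by one unit in turn, $n$ times over. Let $y\to y'$ be the step that raises coordinate $i$ from $l-1$ to $l$, and put $d_i(l)=c(y')-c(y)$. Define $\varphi_i(t)=c(\bar0)/m+\sum_{1\le l\le t}d_i(l)$. The path visits every $\bar t$, which gives the equality in \eqref{eq:pot}.

Now fix $\tau\in F^m$. As $y$ follows the path, $\tau\wedge y$ moves from $\bar0$ to $\tau$. The step $y\to y'$ above changes $\tau\wedge y$ exactly when $l\le\tau_i$. In that case $(\tau\wedge y')\vee y=y'$ and $(\tau\wedge y')\wedge y=\tau\wedge y$. So \eqref{eq:csub} gives $c(\tau\wedge y')-c(\tau\wedge y)\ge d_i(l)$. Summation over the steps gives the inequality in \eqref{eq:pot}.

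\emph{Step 3. The whole set $E$.} Every solution of \eqref{eq:pot} satisfies
\begin{equation}\label{eq:incr}
\varphi_i(t')-\varphi_i(t)\le c(\bar t[i,t'])-c(\bar t)\qquad(t,t'\in F).
\end{equation}
Fix $t_0\in E$ and consider the finite sets $F$ that contain $t_0$. By adding constants with sum zero we may arrange $\varphi_i(t_0)=c(\bar t_0)/m$. Then \eqref{eq:incr} confines $\varphi_i(t)$ to a compact interval that depends on $i$ and $t$ but not on $F$. In the product of these intervals, the conditions \eqref{eq:pot} define closed sets with the finite intersection property. By Tychonoff's theorem there are functions $\varphi_i\colon E\to\R$ for which \eqref{eq:pot} and \eqref{eq:incr} hold with $F=E$.

\emph{Step 4. The minorant.} If $\psi_i(t)=\psi_i(t')$, the right side of \eqref{eq:incr} is zero. By symmetry $\varphi_i(t)=\varphi_i(t')$. So we may define $u_i(\psi_i(t))=e^{\varphi_i(t)}$ for $t\in E$, and $u_i=0$ outside $\psi_i(E)$. Then $\prod_iu_i(x_i)\le K(x)$ on $X$. Equality holds at $\psi(t)$ for $t\in E$ by \eqref{eq:pot}. It holds for $t\notin E$ because $K(\psi(t))=0$.

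It remains to show that $u_i$ is Borel. Let $s\le t\le t'$ be points of $E$. By \eqref{eq:incr}, and by \eqref{eq:csub} with $x=\bar t$ and $y=\bar s[i,t']$,
\[
\varphi_i(t')-\varphi_i(t)\le c(\bar s[i,t'])-c(\bar s[i,t]).
\]
Thus $u_i(\xi)/K(\psi(s)[i,\xi])$ is a nonincreasing function of $\xi$ on $\psi_i(E\cap[s,\infty))$. This set is Borel, being the image of a Borel set under a monotone map. So $u_i$ is Borel on it. Countably many such sets cover $\psi_i(E)$.
\end{proof}

\subsection{A local product lemma}\label{sec:local}

Let $\rho$ be a probability density on $(0,1)^m$ that is sign regular in pairs. Let $\Prob$ be the corresponding law. Assume that the integrals $\rho_i(\xi)=\int_0^1\rho(\xi[i,t])\,dt$ are finite for all $i$ and $\xi$. Where $\rho_i(\xi)>0$ we put
\[
\kappa_i(\xi)=\frac{\rho(\xi)}{\rho_i(\xi)},\qquad U_i(\xi)=\int_0^{\xi_i}\kappa_i(\xi[i,t])\,dt .
\]
These are the conditional density and the conditional distribution function of the $i$-th coordinate given the others. Under $\Prob$, and given the other coordinates, $U_i$ is uniform on $(0,1)$. We fix
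\[
\eta=\frac1{4m3^m},\qquad\delta=\eta^m .
\]
From now on $\approx$ and $\gtrsim$ denote comparisons with positive constants that depend only on $m$.

\begin{lemma}\label{lem:local}
There is a Borel set $G_*$ with $\Prob(G_*)\ge1/2$ such that every $\xi\in G_*$ lies in a compact box $R=R_1\times\dots\times R_m\subset\{\rho>0\}$ with the following properties. Write $k_i(t)=\kappa_i(\xi[i,t])$.
\begin{enumerate}
\item The integral of $k_i$ over each of the two parts into which $\xi_i$ divides $R_i$ is at least $\delta$.
\item $\rho(\zeta)\approx\rho(\xi)\prod_i\big(k_i(\zeta_i)/k_i(\xi_i)\big)$ for all $\zeta\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the set where $\rho>0$ and where $\rho_i>0$ and $\eta<U_i<1-\eta$ for every $i$. Then $\Prob(G^c)\le2m\eta$.

\emph{Step 1. Two properties of $G$.} Let $\xi,\xi'\in G$ differ only in coordinate $j$. We claim that
\begin{equation}\label{eq:harnack}
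\kappa_i(\xi')\ge\eta\,\kappa_i(\xi)\qquad(i\ne j),
\end{equation}
and that the segment from $\xi$ to $\xi'$ lies in $G$.

By (S2) we have $\rho(\xi)\rho(\xi'[i,t])\le\rho(\xi')\rho(\xi[i,t])$ either for all $t<\xi_i$ or for all $t>\xi_i$. Integrate over these $t$ and divide by $\rho_i(\xi)\rho_i(\xi')$. The left side becomes $\kappa_i(\xi)U_i(\xi')$ or $\kappa_i(\xi)(1-U_i(\xi'))$. The right side is at most $\kappa_i(\xi')$. This proves \eqref{eq:harnack}.

On the segment we have $\rho>0$ by (S1). There $\rho_j$ is constant and $U_j$ is monotone. Let $i\ne j$. The functions $\rho(\xi[i,\cdot])$ and $\rho(\xi'[i,\cdot])$ have positive mass on both sides of $\xi_i$. By (S1) both are positive near $\xi_i$. By (S1) again, the same holds at every point of the segment. So $\rho_i>0$ on the segment. Now take two points $\zeta,\zeta'$ of the segment with $\zeta_j<\zeta_j'$. In the $TP_2$ case
\[
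\rho(\zeta'[i,t])\,\rho(\zeta[i,t'])\le\rho(\zeta[i,t])\,\rho(\zeta'[i,t'])\qquad(t<\xi_i<t').
\]
Integration in $t$ and $t'$ gives $U_i(\zeta')(1-U_i(\zeta))\le U_i(\zeta)(1-U_i(\zeta'))$, that is, $U_i(\zeta')\le U_i(\zeta)$. In the $RR_2$ case the inequality is reversed. In both cases $U_i$ is monotone on the segment. Hence the segment lies in $G$.

\emph{Step 2. Quantile shifts.} For $\xi\in G$ let $V$ be the quantile function of the density $\kappa_j(\xi[j,\cdot])$. Put
\[
\theta_j^\pm\xi=\xi\big[j,V(U_j(\xi)\pm\eta)\big].
\]
These maps are Borel, and $U_j(\theta_j^\pm\xi)=U_j(\xi)\pm\eta$. Fix the coordinates other than $j$. Then $U_j$ is uniform, and $V$ carries the uniform law to the conditional law of coordinate $j$. It follows that
\[
\Prob(\xi\in G,\ \theta_j^\pm\xi\in E)\le\Prob(E)
\]
for every Borel set $E$ and for each sign. Define $G_0=G$ and
\[
G_j=\{\xi\in G_{j-1}:\ \theta_j^+\xi\in G_{j-1},\ \theta_j^-\xi\in G_{j-1}\}.
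\]
Then $\Prob(G_j^c)\le3\Prob(G_{j-1}^c)$. For $G_*=G_m$ we get $\Prob(G_*^c)\le3^m\cdot2m\eta=1/2$.

\emph{Step 3. The box.} We show by induction on $j$ that every $\xi\in G_j$ has compact intervals $R_i\ni\xi_i$, $i\le j$, with two properties. First, $R_1\times\dots\times R_j\times\{(\xi_{j+1},\dots,\xi_m)\}\subset G$. Second, each of the two parts of $R_i$ has mass at least $\eta^j$ under $\kappa_i(\xi[i,\cdot])$. For $j=0$ there is nothing to prove.

Let $\xi\in G_j$. The three points $\xi$ and $\theta_j^\pm\xi$ lie in $G_{j-1}$ and differ only in coordinate $j$. For $i<j$ let $R_i$ be the intersection of their three intervals. Let $R_j$ be the interval between the $j$-th coordinates of $\theta_j^-\xi$ and $\theta_j^+\xi$. The two faces of the new box in direction $j$ lie in $G$. By Step 1 the whole box lies in $G$. Each part of $R_j$ has mass $\eta$. For $i<j$, each part of $R_i$ coincides with the corresponding part for one of the three points, say $\xi'$. For $t$ in this part both $\xi[i,t]$ and $\xi'[i,t]$ lie in $G$. By \eqref{eq:harnack} its mass under $\kappa_i(\xi[i,\cdot])$ is at least $\eta\cdot\eta^{j-1}$. The case $j=m$ gives a box $R\subset G$ with property (1).

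\emph{Step 4. The product.} Let $\zeta\in R$ and $\zeta^i=(\zeta_1,\dots,\zeta_i,\xi_{i+1},\dots,\xi_m)$. Using \eqref{eq:harnack} $i-1$ times in the numerator and in the denominator, we obtain
\[
\frac{\rho(\zeta^i)}{\rho(\zeta^{i-1})}=\frac{\kappa_i(\zeta^i)}{\kappa_i(\zeta^{i-1})}\approx\frac{k_i(\zeta_i)}{k_i(\xi_i)} .
\]
The product over $i$ gives (2).
\end{proof}

\section{The sharp factor}\label{sec:sharp}

The lower bound in \eqref{eq:sharp} and its sharpness were noted after \eqref{eq:M}. We prove the upper bound and then the three statements on optimality.

\begin{proof}[Proof of the upper bound in \eqref{eq:sharp}]
Let $\M<\infty$. Let $f_i\ge0$ be finite with $\|f_i\|_{L^{p_i}(\sigma_i)}=1$. Put
\[
g_i(t)=\lambda_i^{1/2}e^{-\pi\lambda_it^2},\qquad\lambda_i=\frac{a_i}{1-a_i},\qquad D(\xi)=\prod_ig_i(\xi_i)^{1-a_i}.
\]
Lemma~\ref{lem:coupling} for $f_i$ and $g_i$ gives $T_i$ and $w_i$. Write $T\xi=(T_1\xi_1,\dots,T_m\xi_m)$. The first part of \eqref{eq:coupling} says that $T_i$ carries $w_ig_i\,dt$ to $f_i\,d\sigma_i$. Hence
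\[
\Lambda(f_1,\dots,f_m)=\int_{\R^m}F(\xi)\,d\xi,\qquad F(\xi)=K(T\xi)\prod_iw_i(\xi_i)g_i(\xi_i).
\]
We use the coordinates $\xi=z+\bar t$, where $z=(z_1,\dots,z_{m-1},0)$ and $\bar t=(t,\dots,t)$. Then $d\xi=dz\,dt$.

Fix $z$. The curve $t\mapsto T(z+\bar t)$ has nondecreasing coordinates. Let $(u_1,\dots,u_m)$ be the minorant that Lemma~\ref{lem:contact} gives for this curve. Put $h_i=(u_i\circ T_i)\,w_i\,g_i^{a_i}$. Then
\[
F(z+\bar t)=D(z+\bar t)\prod_ih_i(z_i+t).
\]
The second part of \eqref{eq:coupling} gives $\|h_i\|_{L^{p_i'}(\R)}\le\|u_i\|_{L^{p_i'}(\sigma_i)}$. We apply H\"older's inequality in $t$ with the exponents $p_1',\dots,p_m'$ and $1/(1-a)$, the last one being $\infty$ if $a=1$. This gives
\begin{equation}\label{eq:line}
\int_\R F(z+\bar t)\,dt\le\M\,\big\|D(z+\bar t)\big\|_{L^{1/(1-a)}(dt)} .
\end{equation}
The minorant does not appear in \eqref{eq:line}. So its dependence on $z$ need not be measurable.

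The function $D$ is a constant multiple of $\exp(-\pi\sum_ia_i\xi_i^2)$. Hence $t\mapsto D(z+\bar t)$ is a multiple of a translate of $e^{-\pi at^2}$. The ratio of its norm in $L^{1/(1-a)}$ to its integral is
\[
\Big(\frac{1-a}a\Big)^{(1-a)/2}a^{1/2}=\chi(a)^{-1/2},
\]
where $0^0=1$ if $a=1$. Integrating \eqref{eq:line} in $z$ we obtain
\[
\Lambda(f_1,\dots,f_m)\le\M\,\chi(a)^{-1/2}\int_{\R^m}D\,d\xi=\M\,\chi(a)^{-1/2}\prod_i\lambda_i^{(1-a_i)/2}a_i^{-1/2}=\Gamma\M .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1), (2) and (3)]
We first bound $\M$. We use the Pr\'ekopa--Leindler inequality, see \cite{Ga02}, in its iterated form for $m$ functions. Let $\vartheta_i>0$ have sum $1$. If nonnegative measurable functions on $\R$ satisfy $h(\sum_i\vartheta_iy_i)\ge\prod_ih_i(y_i)^{\vartheta_i}$ for all $y$, then $\int h\ge\prod_i(\int h_i)^{\vartheta_i}$. Given a minorant, take $\vartheta_i=a_i/a$, $h=k^{1/a}$ and $h_i(y)=u_i(\vartheta_iy)^{p_i'}$. We obtain
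\begin{equation}\label{eq:PL}
\M\le a^{-a}\prod_ia_i^{a_i}\,\Big(\int_\R k^{1/a}\Big)^{a}.
\end{equation}

Next we bound $C_*$ from below. Put
\begin{equation}\label{eq:beta}
\beta=\prod_{i=1}^m\Big(\frac{a_i^{a_i}}{(1-a_i)^{1-a_i}}\Big)^{1/2}.
\end{equation}
For $a\le1$ we have $\Gamma\prod_ia_i^{a_i}=\beta\chi(a)^{-1/2}$. Let $L>0$ and $f_i(t)=e^{-\pi t^2/(La_i)}$. Then
\[
\|f_i\|_{p_i}=\big(La_i(1-a_i)\big)^{(1-a_i)/2},\qquad(f_1*\dots*f_m)(t)=\Big(\frac{\prod_i(La_i)}{La}\Big)^{1/2}e^{-\pi t^2/(La)} .
\]
Since $\Lambda(f_1,\dots,f_m)=\int k\cdot(f_1*\dots*f_m)$, we get
\begin{equation}\label{eq:gauss}
C_*\ge\beta\,a^{-1/2}L^{(a-1)/2}\int_\R k(t)\,e^{-\pi t^2/(La)}\,dt .
\end{equation}

In case (1) both $\int k^{1/a}$ and the integral in \eqref{eq:gauss} with $L=1$ equal $(a(1-a))^{1/2}$. So \eqref{eq:PL} and \eqref{eq:gauss} give $\Gamma\M\le\beta(1-a)^{1/2}\le C_*$. In case (2) we let $L\to\infty$ and obtain $\Gamma\M\le\beta\int k\le C_*$. By \eqref{eq:sharp}, equality holds throughout in both cases. In case (3) the right side of \eqref{eq:PL} is finite, while the right side of \eqref{eq:gauss} tends to infinity with $L$.
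\end{proof}

\section{The case $q<p$}\label{sec:qlp}

In this section we prove Theorem~\ref{thm:qlp}. We may assume $\sigma\ne0$. We write $\|u\|=\|u\|_{L^q(\omega)}$ and $\tilde u=\|u\|^{r-q}u^q$. We use the identities $r-q=rq/p$ and $p-pq/r=q$.

\begin{proof}[Proof of the lower bound]
Let $C_*<\infty$. Let $u_1,\dots,u_n\in\mathcal U$ have norms $b_j=\|u_j\|>0$. Let $v_1,\dots,v_n$ be the corresponding functions of norm one. Put
\[
w=\max_j\tilde u_j,\qquad w^*=\max_jb_j^rv_j^{p'},\qquad I=\int w\,d\omega,\qquad I^*=\int w^*\,d\sigma .
\]
Both integrals are positive and finite. The function $f=(w^*)^{1/p}$ satisfies $\mathcal Kf\ge u_j\int v_jf\,d\sigma\ge b_j^{r/p}u_j$ for each $j$. So $(\mathcal Kf)^q\ge w$, and
\[
I^{1/q}\le C_*(I^*)^{1/p}.
\]
The adjoint $\mathcal K^*$ has norm $C_*$ from $L^{q'}(\omega)$ to $L^{p'}(\sigma)$. Put $g=w^{1-1/q}$, with $g=1$ if $q=1$. Then
\[
\mathcal K^*g\ge v_j\int u_jg\,d\omega\ge b_j^{(r-q)(1-1/q)+q}\,v_j=b_j^{r/p'}v_j .
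\]
So $(\mathcal K^*g)^{p'}\ge w^*$, and $(I^*)^{1/p'}\le C_*I^{1-1/q}$. The two estimates give $I^{1/q}\le C_*^{p'}I^{(1-1/q)/(p-1)}$. The difference of the two exponents of $I$ is $p'/r$. Hence $I\le C_*^r$, and $\A\le C_*$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $\A<\infty$. Choose a sequence $(u_j)$ in $\mathcal U$ such that $w_0=\sup_j\tilde u_j$ has integral $\A^r$. Adding a further $u\in\mathcal U$ to the sequence cannot increase this integral. Hence $\tilde u\le w_0$ almost everywhere for each $u\in\mathcal U$. Given $\varepsilon>0$, choose a Borel function $0<w<\infty$ with $w\ge w_0$ almost everywhere and $\int w\,d\omega\le\A^r+\varepsilon$. Put $d\omega_1=w^{-p/r}\,d\omega$. For $u\in\mathcal U$ with $\|u\|>0$ we have
\[
\int u^p\,d\omega_1\le\int_{\{u>0\}}u^p\,\tilde u^{-p/r}\,d\omega=\|u\|^{-q}\int u^q\,d\omega=1 .
\]
Any minorant $(u,v)$ is an increasing limit of minorants in $L^q(\omega)\times L^{p'}(\sigma)$. After normalization it follows that $\|u\|_{L^p(\omega_1)}\|v\|_{L^{p'}(\sigma)}\le1$. So the functional $\M$ for $\mathcal K\colon L^p(\sigma)\to L^p(\omega_1)$ is at most $1$. H\"older's inequality and Theorem~\ref{thm:sharp} give
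\[
\|\mathcal Kf\|_{L^q(\omega)}\le\Big(\int w\,d\omega\Big)^{1/r}\|\mathcal Kf\|_{L^p(\omega_1)}\le(\A^r+\varepsilon)^{1/r}\,p^{1/p}(p')^{1/p'}\|f\|_{L^p(\sigma)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of optimality]
For $K=1$ and probability measures we have $\A=C_*=1$. This settles the lower factor. For the upper factor let $K(x,y)=\one_{[0,1]}(x-y)$, which is $TP_2$. Let $\sigma$ be Lebesgue measure on $\R$ and let $\omega$ be Lebesgue measure on $[0,L]$. The test function $\one_{[-1,L]}$ gives $C_*\ge L^{1/q}(L+1)^{-1/p}$.

Let $(u,v)$ be a minorant with $u\not\equiv0$ and $\|v\|_{p'}=1$. The diameters $d_1$ of $\{u>0\}$ and $d_2$ of $\{v>0\}$ satisfy $d_1+d_2\le1$. Also $\sup u\cdot\sup v\le1\le d_2^{1/p'}\sup v$. So $\sup u\le d_2^{1/p'}$, and
\[
\tilde u\le\big(d_1^{1/p}d_2^{1/p'}\big)^r\le\big(p^{1/p}(p')^{1/p'}\big)^{-r}.
\]
Hence $p^{1/p}(p')^{1/p'}\A\le L^{1/r}\le(1+1/L)^{1/p}C_*$. We let $L\to\infty$.
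\end{proof}

\section{The criterion for sign regular kernels}\label{sec:box}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
For each box $Q$ in \eqref{eq:B}, the product $\gamma(Q)\prod_iK_i\one_{[s_i,t_i]}$ lies below $K$. So $B\le\M\le C_*$. We have to show $B\gtrsim C_*$.

By monotone convergence it suffices to consider finite $f_i\ge0$ that belong to $L^1(\sigma_i)$, vanish outside compact subintervals and satisfy $\|f_i\|_{L^{p_i}(\sigma_i)}=1$. Then $\Lambda=\Lambda(f_1,\dots,f_m)$ is finite. We may assume $\Lambda>0$. Apply Lemma~\ref{lem:coupling} with $g=1$ on $(0,1)$, and put
\[
\rho(\xi)=\Lambda^{-1}K(T\xi)\prod_iw_i(\xi_i),\qquad\xi\in(0,1)^m .
\]
This is a probability density. It inherits (S1), (S2) and the factorization over $\mathcal G$. Its integrals over lines are finite, because $K\circ T$ is bounded and each $w_i$ is integrable. So the notation and the lemma of Section~\ref{sec:local} apply.

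\emph{Step 1. A typical point.} For a stable set $I$ let $\rho_I$ be the integral of $\rho$ over the variables in $I$, with $\rho_\emptyset=\rho$. This is the density of the remaining variables, which range over a cube of volume one. So $\Prob(\rho_I<\eta)\le\eta$. Each factor of $\rho$ contains at most one variable from $I$. Hence these variables are independent given the others, and
\begin{equation}\label{eq:markov}
\rho=\rho_I\prod_{i\in I}\kappa_i\qquad\Prob\text{-almost surely}.
\end{equation}

Next fix $i$ and the coordinates other than $i$. The conditions $l\delta\le U_i<(l+1)\delta$, for integers $0\le l<1/\delta$, define intervals of conditional probability $\delta$. Let $J_i(\xi)$ be the one that contains $\xi_i$. Markov's inequality on each of these intervals shows that
\begin{equation}\label{eq:typical}
\kappa_i(\xi)^{p_i'-1}\le\frac1{\eta\delta}\int_{J_i(\xi)}\kappa_i(\xi[i,t])^{p_i'}\,dt
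\end{equation}
outside a set of probability at most $\eta$.

We have $(2^m+m)\eta<1/2$. So there is a point $\xi\in G_*$ at which \eqref{eq:typical} holds for all $i$, and at which \eqref{eq:markov} and $\rho_I\ge\eta$ hold for all stable sets $I$. Let $R$ and $k_i$ be as in Lemma~\ref{lem:local}. By part (1) of that lemma $J_i(\xi)\subset R_i$. So \eqref{eq:typical} gives $\|k_i\|_{L^{p_i'}(R_i)}\ge\eta\delta\,\kappa_i(\xi)^{1-a_i}$.

By assumption $a_i=\sum_{I\ni i}\vartheta_I$, where $I$ runs over the stable sets, $\vartheta_I\ge0$ and $\sum_I\vartheta_I=1$. With \eqref{eq:markov} we obtain
\begin{equation}\label{eq:large}
\rho(\xi)\prod_i\frac{\|k_i\|_{L^{p_i'}(R_i)}}{k_i(\xi_i)}\gtrsim\rho(\xi)\prod_i\kappa_i(\xi)^{-a_i}=\prod_I\rho_I(\xi)^{\vartheta_I}\ge\eta .
\end{equation}

\emph{Step 2. A box in $X$.} Let $s$ and $t$ be the images under $T$ of the lower and the upper corner of $R$. Put $Q=\prod_i[s_i,t_i]$. The kernel is positive at the vertices of $Q$. By (S1) it is positive on $Q$. We claim that
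\begin{equation}\label{eq:flat}
K(x)\approx K(s)^{1-m}\prod_iK_i(x_i)
\end{equation}
for all $x\in Q$. By Lemma~\ref{lem:local}(2), $K\circ T$ is comparable on $R$ with a product of positive functions of one variable. For such a product the relation \eqref{eq:flat} is an identity. Hence \eqref{eq:flat} holds on $\prod_iT_i(R_i)$.

The sets $T_i(R_i)$ may have gaps. We fill them one coordinate at a time. Suppose that \eqref{eq:flat} holds on $Y=\prod_iY_i$, where $\{s_i,t_i\}\subset Y_i\subset[s_i,t_i]$. Fix $j$. Let $y,y'\in Y$ differ only in one coordinate $i\ne j$. By (S2) the quotient $K(y[j,\tau])/K(y'[j,\tau])$ is monotone in $\tau\in[s_j,t_j]$. At both endpoints it is comparable with $K_i(y_i)/K_i(y_i')$. So it is comparable with this number for all $\tau$. We pass from $s$ to $y$ by changing the coordinates $i\ne j$ in turn. This gives
\[
K(y[j,\tau])\approx K_j(\tau)\prod_{i\ne j}\frac{K_i(y_i)}{K(s)} .
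\]
Thus \eqref{eq:flat} holds with $Y_j$ replaced by $[s_j,t_j]$. After $m$ such steps it holds on $Q$. In particular $\gamma(Q)\gtrsim K(s)^{1-m}$.

\emph{Step 3. Conclusion.} By \eqref{eq:flat} and Lemma~\ref{lem:local}(2), for $\zeta\in R$,
\[
K(s)^{1-m}\prod_iK_i(T_i\zeta_i)\,w_i(\zeta_i)\approx\Lambda\rho(\zeta)\approx\Lambda\rho(\xi)\prod_i\frac{k_i(\zeta_i)}{k_i(\xi_i)} .
\]
Both outer terms are products of functions of one variable. Take their norms in $L^{p_i'}(R_i)$, one variable after another. The second part of \eqref{eq:coupling}, with $u=K_i\one_{[s_i,t_i]}$, and \eqref{eq:large} give
\[
B\gtrsim K(s)^{1-m}\prod_i\big\|(K_i\circ T_i)\,w_i\big\|_{L^{p_i'}(R_i)}\approx\Lambda\rho(\xi)\prod_i\frac{\|k_i\|_{L^{p_i'}(R_i)}}{k_i(\xi_i)}\gtrsim\Lambda .\qedhere
\]
\end{proof}

\section{Hardy, Young and weighted forms}\label{sec:forms}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
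By duality $C_*$ is the constant in \eqref{eq:main} for the kernel $\one_{\{\Phi(y)\le x\}}$, with $\sigma_m=\omega$ and $p_m=q'$. In the variables $(y,-x)$ the set $\{\Phi(y)\le x\}$ contains every point that lies below one of its points. So its indicator satisfies \eqref{eq:sub}. By Theorem~\ref{thm:sharp} the two bounds follow once we show $\M=B_\Phi$.

The indicators of $(0,y_1],\dots,(0,y_n]$ and $[\Phi(y),\infty)$ form a minorant. So $B_\Phi\le\M$. Conversely, let $(u_1,\dots,u_m)$ be a minorant in which no function vanishes identically. Then $\prod_i\sup u_i\le1$. If $u_i(y_i)>0$ for all $i\le n$, then $u_m=0$ on $(0,\Phi(y))$. Hence
\[
\|u_m\|_{L^q(\omega)}\prod_{i=1}^n\big\|u_i\one_{(0,y_i]}\big\|_{L^{p_i'}(\sigma_i)}\le B_\Phi .
\]
Let each $y_i$ increase through $\{u_i>0\}$, so that the intervals $(0,y_i]$ exhaust this set. We get $\M\le B_\Phi$.

Now let $a=1$ and $\Phi(y)=y_1+\dots+y_n$. Take $d\sigma_i=e^{p_i'y}\,dy$ and $d\omega=e^{-qx}\,dx$. Then $S_i(y)\le a_ie^{p_i'y}$ and $W(x)=a_me^{-qx}$. So $B_\Phi\le\prod_{i=1}^ma_i^{a_i}$, and $\Gamma B_\Phi\le\beta$ with $\beta$ from \eqref{eq:beta}. Put $f_i(y)=e^{-(p_i'-1)y}h_i(y)$ and $k_0(t)=e^{-t}\one_{[0,\infty)}(t)$. The inequality for $H_\Phi$ becomes
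\begin{equation}\label{eq:conv}
\|k_0*h_1*\dots*h_n\|_{L^q(\R)}\le C_*\prod_{i=1}^n\|h_i\|_{L^{p_i}(\R)}
\end{equation}
for $h_i\ge0$ carried by $(0,\infty)$. By translation and monotone convergence it holds for all $h_i\ge0$ on $\R$. Its dual form is \eqref{eq:main} for Lebesgue measures and the kernel $k_0(-x_1-\dots-x_m)$. Letting $L\to\infty$ in \eqref{eq:gauss} gives $C_*\ge\beta$. Hence $C_*=\Gamma B_\Phi=\beta$.
\end{proof}

\begin{remark}[Young's inequality]\label{rem:young}
The upper bound of Theorem~\ref{thm:hardy} gives \eqref{eq:conv} with the constant $\beta$. Since $a=1$, a dilation replaces $k_0$ by $\varepsilon^{-1}k_0(\cdot/\varepsilon)$ without changing the constant. Letting $\varepsilon\to0$ and using Fatou's lemma, we obtain
\[
\|h_1*\dots*h_n\|_q\le\prod_{i=1}^{n+1}\Big(\frac{p_i^{1/p_i}}{(p_i')^{1/p_i'}}\Big)^{1/2}\ \prod_{i=1}^n\|h_i\|_{p_i},\qquad p_{n+1}=q' .
\]
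This is the sharp inequality of \cite{Be75,BL76}.
\end{remark}

The weighted spaces $L^{p_i}(v_i\,dx)$ with $0<v_i<\infty$ correspond to $d\sigma_i=v_i^{1-p_i'}\,dx$. Inequalities for sequences correspond to step kernels and to measures on the integers. Weights can also be moved into the kernel. Let $\phi_i\colon X_i\to(0,\infty)$ be Borel. Then the replacement
\begin{equation}\label{eq:gauge}
K\to K\prod_i\phi_i(x_i),\qquad d\sigma_i\to\phi_i^{-p_i'}\,d\sigma_i
\end{equation}
changes neither $C_*$ nor $\M$. This follows from the substitutions $f_i\to f_i\phi_i^{p_i'-1}$ and $u_i\to u_i\phi_i$.

\begin{proposition}\label{prop:classical}
Let $1<p=q<\infty$, $\alpha\ge0$ and $\lambda>0$. Let $K$ be one of the kernels
\[
(x-y)^\alpha\one_{\{y\le x\}},\qquad e^{-xy},\qquad(x+y)^{-\lambda}
\]
on $(0,\infty)^2$. Then $\M\le C_*\le p^{1/p}(p')^{1/p'}\M$ for all $\sigma$ and $\omega$. For each of these kernels the upper factor is attained by a pair of weights.
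\end{proposition}

\begin{proof}
Multiplication by $e^{-x}e^y$ turns the first kernel into $k(x-y)$ with $k(t)=t^\alpha e^{-t}\one_{[0,\infty)}(t)$. For the second kernel we multiply by $xy$ and put $x=e^\xi$, $y=e^\zeta$. This gives $k(\xi+\zeta)$ with $k(t)=\exp(t-e^t)$. For the third we multiply by $(xy)^{\lambda/2}$ and put $x=e^\xi$, $y=e^{-\zeta}$. This gives $k(\xi+\zeta)$ with $k(t)=(2\cosh(t/2))^{-\lambda}$. Each $k$ is log-concave and integrable. So the bounds follow from \eqref{eq:sharp} and \eqref{eq:gauge}.

For the last assertion we choose the weights that become Lebesgue measure after these changes, and apply Theorem~\ref{thm:sharp}(2). In the first case the variables range over a half-line only. This restriction does not increase $\M$. By translation invariance it does not change $C_*$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[The hypothesis on the kernel]
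Some hypothesis is needed for $C_*$ to be comparable with $\M$. Consider the incidence matrix of a projective plane of order $n$, with counting measures and $p=q=2$. Its norm is $n+1$. Every minorant is carried by one row or one column, so $\M=(n+1)^{1/2}$. Monotonicity in each variable cannot replace the sign conditions. Indeed, a small perturbation makes this matrix positive, and \eqref{eq:gauge} then makes it monotone in each index.
\end{remark}

\begin{remark}[Open questions]
We do not know the best constant $c_m$ in Theorem~\ref{thm:box}. We also do not know whether $C_*\le\Gamma\M$ holds for all patterns of signs when $m\ge3$ and $a\le1$. For a graph that is not perfect, the exact range of exponents lies between the stable set polytope and the polytope given by the clique inequalities. We have not determined it. The factor $\Gamma$ is sharp for the class of log-submodular kernels. We make no such claim for the particular kernel of a product of two Hardy operators, whose best factor is asked for in \cite{Ka26}. Sharp factors for kernels in the range $0<q<1$ are not treated here.
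\end{remark}

\end{document}
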